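\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,times,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\epsilon}{\varepsilon}

\title{Steady States and Gridlock in Multi-Commodity Nash Flows Over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Nash flows over time in the deterministic queueing model with any number of origin--destination pairs, each with a constant inflow rate. With one pair, equilibria settle into a steady state. This fact underlies the proofs that they are unique, and that approximate and packet equilibria converge to them. With several pairs, little beyond existence is known for general networks.

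Does traffic settle down if the network has enough capacity? We answer this for all instances whose demands can be routed strictly within the capacities. There is always an equilibrium with bounded queues. In every such equilibrium the queues converge to the set of optimal dual solutions of a static minimum cost flow problem, which is generically a single point. In every other equilibrium they grow linearly. The second case does occur: for every $\epsilon>0$ we give an instance whose demands need only an $\epsilon$-fraction of each capacity, with one equilibrium that never forms a queue and another that delivers only an $\epsilon$-fraction of the traffic.

As a consequence, for generic capacities, approximate and packet equilibria with bounded queues approach exact equilibria uniformly in time. For special capacities, approximate equilibria fail to do so already with two commodities.
\end{abstract}

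\section{Introduction}\label{sec:intro}

A static traffic model rests on the expectation that constant demand eventually produces constant congestion. A dynamic model lets us test this expectation. We start with an empty network, let selfish users enter at constant rates, and ask whether the queues stay bounded and whether they approach a static equilibrium.

\paragraph{The deterministic queueing model.}
We work in the model of Vickrey~\cite{Vic69}, whose equilibria in networks were analyzed by Koch and Skutella~\cite{KS11}. Traffic is a fluid. An arc consists of a first-in-first-out queue, served at a fixed rate, followed by a fixed transit time. In an equilibrium, or \emph{Nash flow over time}, every particle takes a quickest path, given the queues that it will meet on its way.

With a single commodity, the answer to our question is known. Cominetti, Correa and Olver~\cite{CCO22} showed that if the inflow does not exceed the network capacity, then the queues eventually become constant and solve the dual of a minimum cost flow problem. Olver, Sering and Vargas Koch~\cite{OSV21} treated arbitrary constant inflow rates, and deduced uniqueness and continuity of equilibria from their long-term behavior. Building on this, they proved in~\cite{OSV26} that approximate equilibria, and equilibria of a packet model, converge to the exact equilibrium uniformly over all time.

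\paragraph{Several commodities.}
Real traffic has many origins and destinations, and then these arguments no longer apply. They rely on the fact that a particle is only affected by particles that entered the network before it. With several commodities, a particle can be delayed by later particles, whose routes depend on still later ones. Equilibria exist~\cite{MW10,CCL15}, but they come from fixed point theorems, and Iryo~\cite{Iry11} showed that they need not be unique. Some cases with several terminals reduce to a single commodity~\cite{SS18,OSV21}. For general networks the natural candidate for a steady state is the static model of Nesterov and de Palma~\cite{NdP03}. To our knowledge it was not known whether equilibria approach it, whether they can oscillate forever, or whether even one equilibrium has bounded queues.

\paragraph{Our results.}
Suppose that some static multi-commodity flow meets the demands and leaves spare capacity on every arc. Call an equilibrium \emph{stable} if its queues are bounded. We prove the following, for arbitrary networks and any number of commodities.
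\begin{itemize}
\item A stable equilibrium exists. In every stable equilibrium, the queues at time $\theta$ are within $O(1/\sqrt\theta)$ of the set of static equilibria. In every other equilibrium, the longest queue grows linearly (Theorem~\ref{thm:main}).
\item Unstable equilibria exist at arbitrarily low load. The same instance can have an equilibrium with no queue at all, and an equilibrium in which almost all traffic accumulates in the network (Theorem~\ref{thm:gridlock}). In the latter, users avoid the short routes because later users will block them, and in doing so they block the short routes of earlier users.
\item If the static equilibrium queues are unique, as they are for generic capacities, then every stable approximate equilibrium is uniformly close to an exact one. The same holds for packet equilibria under a fixed bound on the queues (Theorems~\ref{thm:approx} and~\ref{thm:packets}). This is a multi-commodity counterpart of the main result of~\cite{OSV26}. Without the uniqueness assumption, the statement about approximate equilibria is false for two commodities (Theorem~\ref{thm:drift}).
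\end{itemize}

Our potential function is that of~\cite{CCO22} with a logarithmic correction, based on the entropy that Bramson~\cite{Bra96} used for FIFO fluid networks without route choice. The closest work is by Graf, Ritter and Vargas Koch~\cite{GRV26}. They study one commodity with tolls, where overtaking also occurs, and prove bounded queues and convergence to the set of dual optima. Their potential has the same shape as ours, including a logarithmic correction, and they also identify the limit by averaging the flow over time. In their setting the correction covers a window of fixed length, so it is bounded, and monotonicity of the potential bounds the queues. In ours it covers a whole journey and can be as large as the queues themselves. Theorem~\ref{thm:gridlock} shows that no better potential can remove this obstacle.

Two other kinds of non-convergence are known. With spillback, a single commodity can oscillate forever~\cite{ZSN23}. In adversarial queueing, FIFO is unstable at arbitrarily low rates~\cite{BGL05}, with an adversary choosing routes and injection times. In our example the inflow rates are constant and every particle takes a quickest path.

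\section{Model and preliminaries}\label{sec:model}

An instance consists of a directed graph $G=(V,E)$ with capacities $\nu_e>0$ and transit times $\tau_e>0$, and finitely many commodities. Commodity $i$ has a source $s_i$, a sink $t_i\neq s_i$ and an inflow rate $u_i>0$. Its set $\cP_i$ of simple $s_i$-$t_i$-paths is nonempty, and $\cP$ is the disjoint union of these sets. We write $e_1,\dots,e_{|P|}$ for the arcs of a path $P$. Norms and distances in $\R^E$ refer to the maximum norm, and $F(a,b]$ stands for $F(b)-F(a)$.

\subsection{Flows over time}

Let $q_e(\xi)$ be the queueing delay of a particle that enters $e$ at time $\xi$. It leaves $e$ at time
\[ T_e(\xi) \coloneqq \xi+q_e(\xi)+\tau_e. \]
Let $F_{P,0}(\xi)$ be the mass that has started on $P$ by time $\xi$, and $F_{P,j}(\xi)$ the part of it that has completed the first $j$ arcs. The cumulative inflow of $e$ is $F_e\coloneqq\sum_{(P,j):\,e_j=e}F_{P,j-1}$. The next definition allows an error $\delta$ in order to cover packets as well.

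\begin{definition}\label{def:flow}
Let $\delta\ge0$ and $\theta_0\in[-\infty,0]$. A \emph{$\delta$-flow with start time $\theta_0$} consists of functions $q_e\colon\R\to\R_{\ge0}$ and nondecreasing functions $F_{P,j}\colon\R\to\R$. We require that $q$ is bounded on $(-\infty,0]$ and zero before $\theta_0$, and that the following hold for all $a\le b$.
\begin{enumerate}[label=(F\arabic*)]
\item For each $i$, the sum $\sum_{P\in\cP_i}F_{P,0}(a,b]$ is within $\delta$ of $u_i$ times the length of $[a,b]\cap[\theta_0,\infty)$.
\item If $e$ is the $j$-th arc of $P$, then $F_{P,j}(T_e(a))=F_{P,j-1}(a)$ and $F_{P,j}(a,b]\le\nu_e(b-a)+\delta$.
\item For each arc $e$,
\[ T_e(b)=\max\Bigl\{T_e(a)+\tfrac1{\nu_e}F_e(a,b],\ \sup_{a\le\xi\le b}\bigl(\xi+\tau_e+\tfrac1{\nu_e}F_e(\xi,b]\bigr)\Bigr\}. \]
\end{enumerate}
A \emph{flow} is a $0$-flow.
\end{definition}

Condition (F2) expresses FIFO and the capacity constraint. Condition (F3) says that queues are served at capacity. Its first term corresponds to a queue that stays busy on $[a,b]$, and its second to a queue that is last empty at $\xi$. Adding the same constant to all functions $F_{P,j}$ of one path changes nothing. Unless stated otherwise, the start time is $0$. Other start times, and transit times equal to zero, will arise from shifts and limits.

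By (F1) and (F2), $F_e(a,b]=O(b-a+\delta)$. So by (F3) there is a $\kappa\ge1$, independent of the transit times, with
\begin{equation}\label{eq:lip}
0\le T_e(b)-T_e(a)\le\kappa(b-a+\delta)\qquad\text{for all }a\le b.
\end{equation}
In a flow, all these functions are therefore Lipschitz, and we write $h_P\coloneqq F_{P,0}'$ and $f_e\coloneqq F_e'$. Condition (F3) then gives the usual queue dynamics: almost everywhere,
\begin{equation}\label{eq:dyn}
T_e'=f_e/\nu_e\ \text{ where }q_e>0,\qquad T_e'=1\ge f_e/\nu_e\ \text{ where }q_e=0.
\end{equation}

\paragraph{Network loading.}
With positive transit times, two flows that agree on $(-\infty,a]$ and have the same path inflows $h_P$ agree everywhere. Indeed, (F2) determines every $F_{P,j}$ up to time $a+\min_e\tau_e$, then (F3) determines $q$ up to that time, and so on. The same recursion constructs a flow with start time $0$ from any measurable path inflows that meet the demands; see also~\cite{CCL15}.

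\subsection{Exact and approximate equilibria}

A particle that starts on $P$ at time $\theta$ completes $j$ arcs at time $A_{P,j}(\theta)\coloneqq T_{e_j}\circ\dots\circ T_{e_1}(\theta)$, where $A_{P,0}(\theta)=\theta$. Let $A_P\coloneqq A_{P,|P|}$. The \emph{earliest arrival label} of commodity $i$ is $\ell_i(\theta)\coloneqq\min_{P\in\cP_i}A_P(\theta)$. A \emph{relaxed $\delta$-equilibrium} is a $\delta$-flow with the following property.
\begin{enumerate}[label=(F\arabic*),start=4]
\item If $P\in\cP_i$ and $A_P>\ell_i+\delta$ throughout $[a,b]$, then $F_{P,0}(a,b]=0$.
\end{enumerate}
For $\delta=0$ this is a Nash flow over time, which we simply call an \emph{equilibrium}. An \emph{$\epsilon$-equilibrium} is a flow that satisfies (F4) with $\epsilon$ in place of $\delta$. In particular it is a relaxed $\epsilon$-equilibrium. We call any of these \emph{stable} if $\sup_\xi\norm{q(\xi)}<\infty$.

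We will often pass to limits, using the following lemma. Its proof is in the appendix.

\begin{lemma}\label{lem:compact}
Let $(q^k,F^k)$ be $\delta_k$-flows for transit times $\tau^k$, with arbitrary start times, normalized so that $F^k_{P,0}(0)=0$. Suppose that $\delta_k\to0$, $\tau^k\to\tau\ge0$, and $\sup_k\sup_{\xi\le0}\norm{q^k(\xi)}<\infty$. Then along a subsequence the start times converge in $[-\infty,0]$, and the functions $q^k$, $F^k$, $A^k_{P,j}$ converge locally uniformly to those of a flow with transit times $\tau$ and the limiting start time. If the $k$-th term satisfies (F4) for all $b\le\Theta_k$, where $\Theta_k\to\infty$, then the limit is an equilibrium.
\end{lemma}

\subsection{Steady states}

A \emph{static flow} is a vector $y\in\R^{\cP}_{\ge0}$ with $\sum_{P\in\cP_i}y_P=u_i$ for all $i$. We write $y_e\coloneqq\sum_{P\ni e}y_P$. The instance is \emph{feasible} if some static flow has $y_e\le\nu_e$ for all $e$, and \emph{strictly feasible} if some static flow has $y_e<\nu_e$ for all $e$. For a feasible instance, linear programming duality gives
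\[ \OPT\coloneqq\min\Bigl\{\sum_e\tau_ey_e: y\text{ a static flow with }y_e\le\nu_e\text{ for all }e\Bigr\}=\max_{p\in\R^E_{\ge0}}\Phi(p), \]
where
\[ \Phi(p)\coloneqq\sum_iu_id_i(p)-\sum_e\nu_ep_e,\qquad d_i(p)\coloneqq\min_{P\in\cP_i}\sum_{e\in P}(\tau_e+p_e). \]
Let $Q^*$ be the set of maximizers, which we call the \emph{steady-state set}. By complementary slackness, constant queues $p\in Q^*$ and constant path inflows given by an optimal $y$ form an equilibrium with start time $-\infty$.

The value $\OPT$ is a convex piecewise linear function of $\nu$, with subdifferential $-Q^*$. So $Q^*$ is a single point for all strictly feasible capacity vectors outside finitely many hyperplanes.

\section{Technical overview}\label{sec:overview}

\subsection{The main results}

\begin{theorem}\label{thm:main}
For every strictly feasible instance there are constants $C,c>0$ such that the following hold.
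\begin{enumerate}
\item There is a stable equilibrium.
\item Every stable equilibrium satisfies $\norm{q(\theta)}\le C$ and $\dist(q(\theta),Q^*)\le C/\sqrt\theta$ for all $\theta>0$.
\item Every other equilibrium satisfies $\liminf_{\theta\to\infty}\norm{q(\theta)}/\theta\ge c$.
\end{enumerate}
Every feasible instance has an equilibrium with $\norm{q(\theta)}=o(\sqrt\theta)$.
\end{theorem}

Feasibility is necessary even for $\norm{q(\theta)}=o(\theta)$, since the time averages of such a flow accumulate at a static flow within the capacities. The next theorem shows that case (iii) cannot be excluded by any amount of spare capacity that is independent of the network.

\begin{theorem}\label{thm:gridlock}
For every $\epsilon>0$ there is an instance with the following properties.
\begin{enumerate}
\item Some static flow has $y_e\le\epsilon\nu_e$ for all $e$.
\item There is an equilibrium with $q\equiv0$.
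\item There is an unstable equilibrium in which, at every time, at most an $\epsilon$-fraction of the mass that has entered the network has reached its sink.
\end{enumerate}
\end{theorem}

\subsection{Implications for approximate equilibria and packet models}

Say that two $\delta$-flows are \emph{$\epsilon$-close} if their queueing delays $q_e$ and their labels $\ell_i$ differ by at most $\epsilon$ at all times.

\begin{theorem}\label{thm:approx}
For every strictly feasible instance there are $C,c>0$ such that the following hold.
\begin{enumerate}
\item For every $\delta\ge0$, every relaxed $\delta$-equilibrium satisfies either $\sup_\theta\norm{q(\theta)}\le C(1+\delta)$ or $\limsup_{\theta\to\infty}\norm{q(\theta)}/\theta\ge c$.
\item Suppose that $Q^*$ is a single point. Then for every $\epsilon>0$ there is a $\delta>0$ such that every stable relaxed $\delta$-equilibrium is $\epsilon$-close to a stable equilibrium.
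\end{enumerate}
\end{theorem}

The packet model in the next theorem is that of~\cite{OSV26}, with several commodities. It is defined in Section~\ref{sec:packets}.

\begin{theorem}\label{thm:packets}
Suppose that the instance is strictly feasible and $Q^*$ is a single point. For all $M,\epsilon>0$ there is a $\beta_0>0$ with the following property. If packets have size at most $\beta_0$, no packet can gain more than $\beta_0$ by changing its path, and all queueing delays are at most $M$, then the packet routing is $\epsilon$-close to a stable equilibrium.
\end{theorem}

For one commodity, no assumption on $Q^*$ is needed~\cite{OSV26}. For two it is.

\begin{theorem}\label{thm:drift}
There is a strictly feasible instance with two commodities in which every equilibrium has $q\equiv0$, while for every $\epsilon>0$ some stable $\epsilon$-equilibrium has $\lim_{\theta\to\infty}\norm{q(\theta)}\ge1/4$.
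\end{theorem}

\subsection{Proof overview}

\paragraph{Part I: Bounded equilibria settle down.}
An arc stretches the time between nearby particles by the factor $T_e'$. Along a used path these factors multiply to $\ell_i'$, whichever path it is. We add up their logarithms over all particles, once by commodity and once by arc. Comparing the two sums gives a nondecreasing potential $\Psi$, which differs from $\Phi(q)$ by at most a multiple of the variation of the queues during one journey. If the queues are bounded, it follows that $\Psi\to\OPT$. If the equilibrium also extends infinitely into the past, then $\Psi$ tends to $\OPT$ in both directions, and so the queues are constant.

\paragraph{Part II: Large queues grow linearly.}
Suppose that a huge queue takes very long to double. After rescaling we obtain a bounded equilibrium with a nonempty queue in a network without transit times. Part I shows that this is impossible. The use of such fluid limits goes back to~\cite{RS92,Dai95}. The argument also applies to approximate equilibria, for which we have no monotone potential.

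\paragraph{Part III: A stable equilibrium exists.}
We let particles choose freely until time $\Theta$, and send all later particles along an optimal static flow. For constant path inflows the boundary term of the potential can be estimated sharply. This gives a bound on $\int\norm{q'}^2$ that does not depend on $\Theta$, and we let $\Theta\to\infty$.

\paragraph{The unstable example.}
Two streams pass through two bottlenecks in opposite orders, as in the network of Rybko and Stolyar~\cite{RS92}. We arrange for the second passage to cancel the irregularities of the first, so that the arrival time is an affine function of the starting time even though the inflow comes in bursts. A commodity with many such routes is indifferent between them, and can send its bursts to them in turn. The bursts cross the short routes of other commodities. They are timed so that a particle on a short route is held up at every crossing.

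\section{Proof of convergence to steady state}\label{sec:proof}

In this section $C$ denotes a constant that may change from line to line. It depends only on the instance, and on a bound $M$ on the queues where one is given. In Sections~\ref{sec:basic} and~\ref{sec:partone} we allow any start time and any transit times $\tau\ge0$.

\subsection{Some useful basic results}\label{sec:basic}

For a flow, let $\bar A(\theta)\coloneqq\max_PA_P(\theta)$ and
\[ \Var[a,b]\coloneqq\sum_e\int_a^b|q_e'|,\qquad D[a,b]\coloneqq\frac1{2\kappa}\sum_e\nu_e\int_a^b(q_e')^2. \]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\Var[a,b]^2\le C(b-a)D[a,b].
\end{equation}
Let $\phi(x)\coloneqq x\log x-x+1$, with $0\log0=0$. Since $\phi(1)=\phi'(1)=0$ and $\phi''\ge1/\kappa$ on $(0,\kappa]$, and since $T_e'-1=q_e'$, we have
\begin{equation}\label{eq:phi}
\sum_e\nu_e\int_a^b\phi(T_e')\ge D[a,b].
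\end{equation}
Also, directly from the definitions, for every path $P$ and all $\eta\ge\theta$,
\begin{equation}\label{eq:frozen}
\Bigl|A_P(\eta)-\eta-\sum_{e\in P}\bigl(\tau_e+q_e(\theta)\bigr)\Bigr|\le\Var[\theta,\bar A(\eta)].
\end{equation}

An \emph{agent} is a pair $(P,\eta)$ of a path and a starting time. Agents carry the measure $h_P(\eta)\,d\eta$. Put
\[ g_{P,j}(\eta)\coloneqq\log T_{e_j}'\bigl(A_{P,j-1}(\eta)\bigr). \]

\begin{lemma}\label{lem:transport}
Every flow has the following properties.
\begin{enumerate}
\item For every arc $e$ and every Borel function $\chi$ that is nonnegative or integrable with respect to $f_e\,d\xi$,
\[ \int f_e(\xi)\chi(\xi)\,d\xi=\sum_{(P,j):\,e_j=e}\int h_P(\eta)\,\chi(A_{P,j-1}(\eta))\,d\eta. \]
\item Almost everywhere, $f_e\log T_e'=\nu_eT_e'\log T_e'$, and this has absolute value at most $\kappa\nu_e|q_e'|$.
\item For almost every agent, all $g_{P,j}(\eta)$ are defined and finite, and $\log A_{P,k}'(\eta)=\sum_{j\le k}g_{P,j}(\eta)$ for all $k$.
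\item If (F4) holds with $\delta=0$ for all $b\le\Theta$, then $A_P'(\eta)=\ell_i'(\eta)$ for almost every agent with $P\in\cP_i$ and $\eta\le\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each $A_{P,j}$ is continuous, nondecreasing and onto $\R$, and $F_{P,j}\circ A_{P,j}=F_{P,0}$ by (F2). So $A_{P,j}$ maps the measure $dF_{P,0}$ to $dF_{P,j}$. Now sum over the pairs that define $F_e$.

(ii) The identity holds in both cases of \eqref{eq:dyn}, and $x|\log x|\le\kappa|x-1|$ on $[0,\kappa]$.

(iii) By \eqref{eq:dyn}, the set where $T_e'$ is undefined or zero is null for $f_e\,d\xi$. By (i), almost no agent enters $e$ at such a time. For all other agents the chain rule applies.

(iv) Almost every such agent has $A_P(\eta)=\ell_i(\eta)$, with both functions differentiable at $\eta$. Since $A_P\ge\ell_i$ everywhere, the derivatives agree.
\end{proof}

For an equilibrium and $\theta\ge\theta_0$, define
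\begin{align*}
B(\theta)&\coloneqq\sum_P\sum_{j=1}^{|P|}\int h_P(\eta)\,g_{P,j}(\eta)\,\ind[\eta\le\theta<A_{P,j-1}(\eta)]\,d\eta,\\
\Psi(\theta)&\coloneqq\sum_iu_i(\ell_i(\theta)-\theta)-\sum_e\nu_eq_e(\theta)-B(\theta).
\end{align*}
So $B(\theta)$ is the total logarithmic stretch that still lies ahead of the agents in the network at time $\theta$.

\begin{lemma}\label{lem:potential}
In every equilibrium:
\begin{enumerate}
\item $\Psi(b)-\Psi(a)\ge D[a,b]$ for all $\theta_0\le a\le b$;
\item $|\Psi(\theta)-\Phi(q(\theta))|\le C\Var[\theta,\bar A(\theta)]$ for all $\theta\ge\theta_0$;
\item $\Psi(\theta_0)\ge\Phi(0)$ if $\theta_0$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:transport}(i) and (ii), each $h_Pg_{P,j}$ is locally integrable. For $\eta\le\xi$ we have
\[ \ind[\eta\le b<\xi]-\ind[\eta\le a<\xi]=\ind[a<\eta\le b]-\ind[a<\xi\le b]. \]
Apply this with $\xi=A_{P,j-1}(\eta)$. We sum the first term on the right by commodity, using Lemma~\ref{lem:transport}(iii) and (iv), and the second by arc, using Lemma~\ref{lem:transport}(i) and (ii). This gives
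\[ B(b)-B(a)=\sum_iu_i\int_a^b\log\ell_i'-\sum_e\nu_e\int_a^bT_e'\log T_e'. \]
Hence
\[ \Psi(b)-\Psi(a)=\sum_iu_i\int_a^b(\ell_i'-1-\log\ell_i')+\sum_e\nu_e\int_a^b\phi(T_e'). \]
The first sum is nonnegative, so (i) follows from \eqref{eq:phi}.

An agent counted in the $(P,j)$-term of $B(\theta)$ enters $e_j$ during $(\theta,\bar A(\theta)]$. So Lemma~\ref{lem:transport}(i) and (ii) give $|B(\theta)|\le C\Var[\theta,\bar A(\theta)]$. By \eqref{eq:frozen}, $|\ell_i(\theta)-\theta-d_i(q(\theta))|\le\Var[\theta,\bar A(\theta)]$. This proves (ii).

For (iii), note that $q(\theta_0)=0$, $B(\theta_0)=0$ and $\ell_i(\theta_0)-\theta_0\ge d_i(0)$.
\end{proof}

\subsection{Part I: Bounded equilibria settle down}\label{sec:partone}

We first show that queues which hardly change are nearly optimal for the dual.

\begin{lemma}\label{lem:nearopt}
Fix a feasible instance and $M>0$. There are $L$ and $C$ such that every equilibrium with $\norm q\le M$ at all times satisfies, for all $\theta\ge\theta_0$,
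\[ \bar A(\theta)\le\theta+L\qquad\text{and}\qquad 0\le\OPT-\Phi(q(\theta))\le C\Var[\theta,\theta+L]. \]
\end{lemma}
\begin{proof}
Every journey takes at most $W\coloneqq\sum_e(\tau_e+M)$. Let $L\coloneqq L_0+W$, where $L_0$ is chosen below. Fix $\theta$. Let $\mathcal U$ be the set of paths with $F_{P,0}(\theta,\theta+L_0]>0$, and let $Z$ be the set of arcs whose queue is empty at some time in $[\theta,\theta+L_0]$. We look for a static flow $y$ supported on $\mathcal U$ with
\begin{equation}\label{eq:system}
y_e\le\nu_e\ \text{ for }e\in Z,\qquad y_e=\nu_e\ \text{ for }e\notin Z.
\end{equation}

The average $\bar y_P\coloneqq F_{P,0}(\theta,\theta+L_0]/L_0$ is a static flow supported on $\mathcal U$. Since $F_{P,0}(\xi-W)\le F_{P,j}(\xi)\le F_{P,0}(\xi)$, we have $|L_0\bar y_e-F_e(\theta,\theta+L_0]|\le C$. By \eqref{eq:dyn}, $F_e(\theta,\theta+L_0]$ is at most $\nu_e(L_0+M)$, and for $e\notin Z$ it is at least $\nu_e(L_0-M)$. So $\bar y$ violates \eqref{eq:system} by at most $C/L_0$. There are finitely many pairs $(\mathcal U,Z)$. For each pair without a solution, compactness gives a positive lower bound on the violation. So for a large enough $L_0$, depending only on the instance and $M$, a solution $y$ exists.

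Let $v\coloneqq\Var[\theta,\theta+L]$. Each $P\in\mathcal U\cap\cP_i$ is a quickest path at some time in $[\theta,\theta+L_0]$. By \eqref{eq:frozen}, it therefore has $\sum_{e\in P}(\tau_e+q_e(\theta))\le d_i(q(\theta))+2v$. Each $e\in Z$ has $q_e(\theta)\le v$. Thus
\[ \OPT\le\sum_Py_P\sum_{e\in P}\bigl(\tau_e+q_e(\theta)\bigr)-\sum_ey_eq_e(\theta)\le\Phi(q(\theta))+\Bigl(2\sum_iu_i+\sum_e\nu_e\Bigr)v.\qedhere \]
\end{proof}

\begin{theorem}\label{thm:rigid}
Fix a feasible instance, and an equilibrium with $\norm q\le M$ at all times.
\begin{enumerate}
\item If $\theta_0=-\infty$, then $q$ is constant and lies in $Q^*$.
\item If $\theta_0$ is finite, then $D[\theta_0,\infty)\le\OPT-\Phi(0)$, and $\dist(q(\theta),Q^*)\le C/\sqrt{\theta-\theta_0}$ for all $\theta>\theta_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $R\coloneqq\OPT-\Psi$ and $v(\theta)\coloneqq\Var[\theta,\theta+L]$. By Lemmas~\ref{lem:potential} and~\ref{lem:nearopt},
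\begin{equation}\label{eq:R}
|R(\theta)|\le Cv(\theta)\qquad\text{and}\qquad R(a)-R(b)\ge D[a,b].
\end{equation}
Since $q$ is Lipschitz, $v$ is bounded, and so is $R$. Hence $D[\theta_0,\infty)$ is finite. By \eqref{eq:cs}, $v(\theta)\to0$ as $\theta\to\infty$, and so $R(\theta)\to0$.

If $\theta_0=-\infty$, the same reasoning shows that $R(\theta)\to0$ as $\theta\to-\infty$. Then $D$ vanishes by \eqref{eq:R}, so $q$ is constant. It lies in $Q^*$ by Lemma~\ref{lem:nearopt}.

If $\theta_0$ is finite, then $D[\theta_0,\infty)\le R(\theta_0)\le\OPT-\Phi(0)$. The function $R$ is nonincreasing and nonnegative. By \eqref{eq:cs} and \eqref{eq:R},
\begin{equation}\label{eq:rate}
v(\theta)^2\le C\bigl(R(\theta)-R(\theta+L)\bigr),
\end{equation}
and so $R(\theta)^2\le C(R(\theta)-R(\theta+L))$. As long as $R(\theta+L)>0$, this gives $1/R(\theta+L)\ge1/R(\theta)+1/C$. Hence $R(\theta)\le C/(\theta-\theta_0)$. Now \eqref{eq:rate} and Lemma~\ref{lem:nearopt} give $\OPT-\Phi(q(\theta))\le C/\sqrt{\theta-\theta_0}$.

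Finally, by Hoffman's bound~\cite{Hof52}, the distance from a point to the nonempty solution set of a fixed system of linear inequalities is at most a constant times its largest violation. Since $\Phi$ is a minimum of finitely many affine functions, $\dist(p,Q^*)\le C(\OPT-\Phi(p))$ for all $p\ge0$.
\end{proof}

\subsection{Part II: Large queues grow linearly}

From now on the start time is again $0$ and the transit times are positive. Let $M(\theta)\coloneqq\sup_{\xi\le\theta}\norm{q(\xi)}$.

\begin{lemma}\label{lem:double}
For every strictly feasible instance there is a $K$ with the following property. For every $\delta\ge0$ and every relaxed $\delta$-equilibrium, if $M(\theta)\ge K(1+\delta)$ then $M(\theta+KM(\theta))\ge2M(\theta)$.
\end{lemma}
\begin{proof}
Suppose not. Then for each $k$ there are a relaxed $\delta_k$-equilibrium $(q^k,F^k)$ and a time $\theta_k$ such that $M_k\coloneqq\sup_{\xi\le\theta_k}\norm{q^k(\xi)}$ is at least $k(1+\delta_k)$, and $\norm{q^k}\le2M_k$ up to time $\theta_k+kM_k$. Choose $\xi_k\in[0,\theta_k]$ with $\norm{q^k(\xi_k)}\ge M_k/2$, and put
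\[ \tilde q^k(\xi)\coloneqq q^k(\xi_k+M_k\xi)/M_k,\qquad\tilde F^k(\xi)\coloneqq F^k(\xi_k+M_k\xi)/M_k. \]
This is a relaxed $(\delta_k/M_k)$-equilibrium with start time $-\xi_k/M_k$, for the same capacities and inflow rates and for transit times $\tau/M_k$. It has $\norm{\tilde q^k}\le2$ on $(-\infty,k]$. By Lemma~\ref{lem:compact} we obtain an equilibrium for zero transit times, with $\norm q\le2$ at all times and $\norm{q(0)}\ge1/2$.

For zero transit times, $\OPT=\Phi(0)=0$. Moreover $Q^*=\{0\}$, since a strictly feasible $y$ gives $\Phi(p)\le\sum_e(y_e-\nu_e)p_e<0$ for $p\neq0$. In both cases of Theorem~\ref{thm:rigid} we get $q\equiv0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
In a strictly feasible instance, every relaxed $\delta$-equilibrium satisfies either $\sup_\theta\norm{q(\theta)}\le K(1+\delta)$ or $\liminf_{\theta\to\infty}M(\theta)/\theta\ge1/(2K)$.
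\end{corollary}
\begin{proof}
Suppose that $M(\theta_1)\ge K(1+\delta)$, and let $\theta_{k+1}\coloneqq\theta_k+KM(\theta_k)$. The values $M(\theta_k)$ at least double in each step, so $\theta_{k+1}\le\theta_1+2KM(\theta_k)$. For $\theta\in[\theta_k,\theta_{k+1}]$ this gives $M(\theta)\ge(\theta-\theta_1)/(2K)$.
\end{proof}

\subsection{Part III: A stable equilibrium exists}

Fix a feasible instance and an optimal static flow $y$. For $\Theta>0$, call a flow a \emph{$\Theta$-hybrid} if it satisfies (F4) with $\delta=0$ for all $b\le\Theta$, and $h_P=y_P$ on $(\Theta,\infty)$ for all $P$. The next lemma follows from a fixed point argument of the kind used in~\cite{MW10,CCL15}. We give it in the appendix.

\begin{lemma}\label{lem:hybrid}
For every $\Theta>0$ there is a $\Theta$-hybrid.
\end{lemma}

\begin{lemma}\label{lem:energy}
Every $\Theta$-hybrid satisfies $D[0,\infty)\le\OPT-\Phi(0)$.
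\end{lemma}
\begin{proof}
Fix $\xi>\bar A(\Theta)$. For an agent $(P,\eta)$ with $\eta\le\xi$, let $k=k(P,\eta)$ be the number of arcs that it has entered by time $\xi$. By \eqref{eq:phi}, Lemma~\ref{lem:transport} and $\log x\le x-1$,
\begin{equation}\label{eq:hybrid}
\begin{aligned}
\sum_e\nu_eq_e(\xi)+D[0,\xi]&\le\sum_e\nu_e\int_0^\xi T_e'\log T_e'=\sum_P\int_0^\xi h_P(\eta)\log A_{P,k}'(\eta)\,d\eta\\
&\le\sum_P\int_0^\xi h_P(\eta)\bigl(A_{P,k}'(\eta)-1\bigr)\,d\eta.
\end{aligned}
\end{equation}
Agents with $\eta\le\Theta$ have $k=|P|$. By Lemma~\ref{lem:transport}(iv), their contribution to the last sum is
\[ \sum_iu_i\bigl(\ell_i(\Theta)-\Theta-\ell_i(0)\bigr). \]

For the other agents, fix $P$ and let $\eta_j$ be the last time with $A_{P,j}(\eta_j)=\xi$. Then $\xi=\eta_0\ge\eta_1\ge\dots\ge\eta_{|P|}>\Theta$. On $(\eta_j,\eta_{j-1}]$ we have $k=j$, and the integral of $A_{P,j}'$ over this interval is $T_{e_j}(\xi)-\xi=\tau_{e_j}+q_{e_j}(\xi)$. On $(\Theta,\eta_{|P|}]$ we have $k=|P|$, and the integral of $A_P'$ is $\xi-A_P(\Theta)$. Since $h_P=y_P$ on all these intervals, the contribution of these agents is
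\[ \sum_Py_P\Bigl(\sum_{e\in P}\bigl(\tau_e+q_e(\xi)\bigr)-A_P(\Theta)+\Theta\Bigr)\le\OPT+\sum_e\nu_eq_e(\xi)-\sum_iu_i\bigl(\ell_i(\Theta)-\Theta\bigr). \]
Inserting both contributions into \eqref{eq:hybrid} gives $D[0,\xi]\le\OPT-\sum_iu_i\ell_i(0)\le\OPT-\Phi(0)$.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the instance be feasible. By Lemmas~\ref{lem:hybrid} and~\ref{lem:compact}, some sequence of $\Theta$-hybrids with $\Theta\to\infty$ converges to an equilibrium. The derivatives of the queues are uniformly bounded, so they converge weakly in $L^2$ on bounded intervals. By Lemma~\ref{lem:energy} and weak lower semicontinuity of the norm, the limit has $D[0,\infty)<\infty$. By \eqref{eq:cs}, $\norm{q(\theta)}\le\norm{q(a)}+C\sqrt{\theta\,D[a,\infty)}$ for $0\le a\le\theta$. Taking $a$ large shows that $\norm{q(\theta)}=o(\sqrt\theta)$, which is the last claim of the theorem.

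Now let the instance be strictly feasible. By Corollary~\ref{cor:dichotomy}, the equilibrium just constructed is stable, which is (i). By the same corollary, every stable equilibrium has $\norm q\le K$. So (ii) follows from Theorem~\ref{thm:rigid} with $M=K$.

Finally, consider an unstable equilibrium. By Lemma~\ref{lem:potential}, \eqref{eq:cs} and Corollary~\ref{cor:dichotomy}, for all large $\theta$,
\[ \Psi(\theta)\ge D[0,\theta]\ge M(\theta)^2/(C\theta)\ge\theta/C. \]
On the other hand, \eqref{eq:lip} gives $T_e(\theta+w)-\theta\le\tau_e+q_e(\theta)+\kappa w$ for $w\ge0$. Applying this along a path, we get $\bar A(\theta)-\theta\le C(1+\norm{q(\theta)})$. Since $\Phi\le\OPT$ and $q$ is Lipschitz, Lemma~\ref{lem:potential}(ii) now gives $\Psi(\theta)\le C(1+\norm{q(\theta)})$. This proves (iii).
\end{proof}

\section{Gridlock at arbitrarily low load}\label{sec:gridlock}

We now prove Theorem~\ref{thm:gridlock}. We may assume that $\epsilon\le1/2$.

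\subsection{Parameters and columns}

Fix $n$ with $\sum_{r=1}^n\frac1{r+1}>4/\epsilon$. For an integer $N\ge2n+2$, the intermediate value theorem gives a $\lambda>1$ with $\lambda+\lambda^2+\dots+\lambda^{N-1}=\lambda^{2N}$. Equivalently,
\begin{equation}\label{eq:lambda}
\lambda^N-\lambda=\lambda^{2N}(\lambda-1).
\end{equation}
Put
\[ \Lambda\coloneqq\lambda^{3N},\qquad\mu_r\coloneqq\frac{\lambda-1}{\lambda^{r+1}-1}\quad(1\le r\le n),\qquad H\coloneqq\sum_{r=1}^n\mu_r. \]
We have $\lambda^N\ge\sqrt{N-1}$ and $\lambda-1<\lambda^{-N}$. So $\Lambda\ge(N-1)^{3/2}$, and as $N\to\infty$ we have $\lambda\to1$ and $\mu_r\to1/(r+1)$. We can therefore fix $N$ with
\begin{equation}\label{eq:params}
H\ge4/\epsilon,\qquad(N+1)/\Lambda\le\epsilon,\qquad1/\Lambda\le\mu_n/2,\qquad\lambda^{N+n}\le2\lambda^{N+1}-1.
\end{equation}
For $j\in\Z$, let $I_j\coloneqq[\lambda^j,\lambda^{j+1})$ and $J_j\coloneqq[\lambda^{j+1},\lambda^{j+N})$. So $I_j,J_j,I_{j+N},J_{j+N},\dots$ are consecutive intervals. By \eqref{eq:lambda}, their lengths satisfy
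\begin{equation}\label{eq:lengths}
|J_j|=|I_{j+2N}|\qquad\text{and}\qquad|J_{j+N}|=\Lambda|I_j|.
\end{equation}

A \emph{connector} is an arc of capacity $1/\epsilon$. Its transit time is $0$ unless stated otherwise; we make all transit times positive in Section~\ref{sec:network}. In the flows below, a connector never receives a rate above $1$, so it never has a queue.

A \emph{column of phase $c\in\{0,\dots,N-1\}$} consists of node-disjoint arcs $b_1,\dots,b_{n+1}$, with a connector from the head of $b_r$ to the tail of $b_{r+1}$ for each $r\le n$. For $r\le n$, the arc $b_r$ has capacity $\mu_r$ and transit time $0$. The arc $b_{n+1}$ has capacity $1/\Lambda$ and transit time $\lambda^{c+N+1}-\lambda^c$. The \emph{top} of the column is the tail of $b_1$, and its \emph{bottom} is the head of $b_{n+1}$.

We say that the column has \emph{standard inflow} if all its flow travels from top to bottom, and enters at rate
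\[ 0\ \text{ before }\lambda^c,\qquad1\ \text{ on }I_j,\qquad1/\Lambda\ \text{ on }J_j\qquad(j=c,\,c+N,\,c+2N,\dots). \]

\begin{lemma}\label{lem:column}
Consider a column of phase $c$ with standard inflow. Let $S(\xi)$ be the time at which a particle entering the top at time $\xi$ reaches the bottom. Let $j\in\{c,c+N,c+2N,\dots\}$.
\begin{enumerate}
\item $S$ maps $I_j$ onto $J_{j+N}$ with slope $\Lambda$, and $J_j$ onto $I_{j+2N}$ with slope $1$.
\item $S(S(\xi))=\Lambda\xi$ for all $\xi\ge1$.
\item $T_{b_r}(\lambda^{j+r})=\lambda^{j+r+1}$ for $1\le r\le n$.
\end{enumerate}
\end{lemma}
\begin{proof}
An initially empty queue of capacity $\mu$ turns a cumulative inflow $F$ into the cumulative outflow $\xi\mapsto\min_{\eta\le\xi}(F(\eta)+\mu(\xi-\eta))$. Applying this operation with $\mu$ and then with $\mu'\le\mu$ is the same as applying it once with $\mu'$. Moreover, a particle that enters a series of queues at time $\xi$ leaves it at the first time, no earlier than $\xi$, at which the cumulative outflow has reached $F(\xi)$. Capacities decrease along the column, so the first $r$ queues together act as one queue with the capacity of $b_r$.

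(i) The whole column acts as one arc of capacity $1/\Lambda$. From time $\lambda^c$ on, its inflow rate is at least its capacity. So $S$ has the stated slopes. Also $S(\lambda^c)=\lambda^{c+N+1}$, which is the left endpoint of $J_{c+N}$. The claim now follows from \eqref{eq:lengths} by induction on $j$.

(ii) The column is empty before $\lambda^c$. So $S$ also maps $J_{c-N}\supseteq[1,\lambda^c)$ onto $I_{c+N}$ with slope $1$. Hence $S\circ S$ is increasing and affine on each of $J_{c-N},I_c,J_c,I_{c+N},\dots$, and maps each of them onto the interval of the same kind whose index is larger by $3N$. Multiplication by $\Lambda$ does the same, so the two maps agree.

(iii) Consider one queue of capacity $\mu_r$ with standard inflow, and suppose that it is empty at time $\lambda^j$. The mass $(\lambda-1)\lambda^j$ enters during $I_j$, at rate $1>\mu_r$. Serving it takes time $\lambda^j(\lambda^{r+1}-1)$. So the particle that enters at $\lambda^{j+1}$ leaves at $\lambda^{j+r+1}$. The total inflow during $I_j\cup J_j$ is $(\lambda-1)\lambda^j(1+\lambda^{-N})$. Since $N\ge2(r+1)$, the mass that can be served in that time is
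\[ \mu_r\lambda^j(\lambda^N-1)\ge2\mu_r\lambda^j(\lambda^{r+1}-1)=2(\lambda-1)\lambda^j. \]
So the queue empties during $J_j$. It then stays empty until $\lambda^{j+N}$, because $1/\Lambda<\mu_r$. By induction, the above holds for every $j$. Thus the particle that enters the column at $\lambda^{j+1}$ enters $b_r$ at $\lambda^{j+r}$ and leaves it at $\lambda^{j+r+1}$.
\end{proof}

\subsection{The instance}\label{sec:network}

\paragraph{Grids.}
For each $z\in\Z_4$, $a\in\Z_N$ and $k\in\{0,\dots,4N-1\}$, take a column $(z,a,k)$ of phase $(a+k)\bmod N$. The $4N$ columns with the same $z$ and $a$ form the \emph{grid} $(z,a)$. We add two kinds of connectors.
\begin{itemize}
\item For $r\le n$ and $k<4N-1$, a \emph{row connector} goes from the head of $b_r$ in $(z,a,k)$ to the tail of $b_r$ in $(z,a,k+1)$. The copies of $b_r$ in a grid and their row connectors form a path, which is \emph{row $r$} of the grid.
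\item A connector goes from the bottom of $(z,a,k)$ to the top of its \emph{twin} $(z+2,a,k)$. Twins have the same phase.
\end{itemize}
Note that $a$ and the parity of $z$ never change along these arcs, and that $k$ never decreases.

\paragraph{Commodities.}
Each commodity has its own source, with no incoming arcs, and its own sink, with no outgoing arcs. They are attached by connectors.
\begin{itemize}
\item For each $z$, $k$ and $r\le n$ there is a \emph{main commodity} $[z,k,r]$ with rate $\mu_r/H$. For every $a$, its source is joined to the top of $(z,a,k)$ with transit time $1$, and the bottom of $(z+2,a,k)$ is joined to its sink. This gives $N$ \emph{column routes}, each running through a column and then its twin. Its source is also joined to the start of row $r$ of the grid $(z+1,k\bmod N)$, with transit time $\lambda^{N+n}$, and the end of this row is joined to its sink. This gives its \emph{row route}.
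\item For each column there is a \emph{starter commodity} with rate $1/\Lambda$. Let $c$ be the phase of the column. The source is joined to the top of the column with transit time $\lambda^{c+1}$, and the bottom of the column is joined to the sink. There is also a \emph{direct arc} from source to sink, with transit time $\lambda^{c+2N}$.
\end{itemize}

By the observation above, a path of a main commodity that begins at the top of a column can reach its sink only if it uses no row connector. So it is a column route. Every other path of the commodity begins with the first arc of its row route and ends with the last one. Similarly, a starter commodity has just two paths: its column and its direct arc.

\paragraph{Positive transit times.}
Every directed cycle uses some arc $b_{n+1}$, so the arcs of transit time $0$ form an acyclic graph. Choose numbers $\pi_v\ge0$, all smaller than every positive transit time, that vanish at the sources and strictly increase along these arcs. Replace each $\tau_{vw}$ by $\tau_{vw}+\pi_w-\pi_v>0$. This only shifts the clock at each node $v$ by $\pi_v$, and so it preserves flows and equilibria. The modified instance is the one claimed in the theorem. We do the calculations with the unshifted clocks.

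\subsection{The two equilibria}

\begin{proof}[Proof of Theorem~\ref{thm:gridlock}]
(i) Send every main commodity along its row route, and every starter along its direct arc. Row $r$ of a grid is used by four commodities, with total rate $4\mu_r/H\le\epsilon\mu_r$. Each connector carries a rate of at most $1$.

\medskip
(ii) Send every main commodity along its row route, and every starter through its column. By \eqref{eq:params}, an arc $b_r$ with $r\le n$ receives at most $\epsilon\mu_r+1/\Lambda\le\mu_r$. An arc $b_{n+1}$ receives at most $1/\Lambda$. So no queue forms.

A row route takes time $\lambda^{N+n}$, all of it on its first arc. A column route takes at least $1+2(\lambda^{N+1}-1)\ge\lambda^{N+n}$. A starter of phase $c$ needs $\lambda^{c+1}$ plus the transit time of its column. This is at most $S(\lambda^{c+1})=\lambda^{c+2N}$, with $S$ as in Lemma~\ref{lem:column}. So all particles use quickest paths.

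\medskip
(iii) Consider the following path inflows. A particle of $[z,k,r]$ that starts at time $\theta$, with $\theta+1\in I_j$, takes the column route through $(z,a,k)$, where $a+k\equiv j\pmod N$. A particle of a starter of phase $c$ takes its column if $\theta+\lambda^{c+1}\in J_c$, and the direct arc if it starts later.

We claim that every column then has standard inflow. Since network loading is unique, it is enough to check that this is consistent. No row connector is used. A column of phase $c$ receives rate $\sum_r\mu_r/H=1$ from the main sources on $I_c,I_{c+N},\dots$, and so does its twin. By Lemma~\ref{lem:column}(i), the flow that enters the twin during $I_j$ leaves it during $J_{j+N}$, at rate $1/\Lambda$, and then enters our column. This supplies the required inflow on $J_{c+N},J_{c+2N},\dots$. The starter supplies it on $J_c$. All other flow that leaves the twin goes to a sink. This proves the claim.

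We now check that all particles use quickest paths. By Lemma~\ref{lem:column}(ii), every column route has arrival time
\[ S(S(\theta+1))=\Lambda(\theta+1). \]
Consider any other path of $[z,k,r]$. It reaches row $r$ of some grid $(z+1,a)$ at time $\xi\coloneqq\theta+\lambda^{N+n}$. Let $j_0$ be the largest integer with $j_0\equiv a\pmod N$ and $\lambda^{j_0+r}\le\xi$. Then $j_0\ge0$ and $\xi<\lambda^{j_0+N+r}$. We claim the following.
\begin{quote}
Whenever the path enters an arc $b_{r'}$ in a column $(z',a,k')$, it does so no earlier than $\lambda^{j_0+k'+r'}$.
\end{quote}
This holds at the beginning, where $(k',r')=(0,r)$. Suppose it holds for $(k',r')$. The phase of that column is $j_0+k'$ modulo $N$. If $r'\le n$, then by Lemma~\ref{lem:column}(iii) and monotonicity the path leaves $b_{r'}$ no earlier than $\lambda^{j_0+k'+r'+1}$. Unless it ends there, it continues with $(k'+1,r')$ or $(k',r'+1)$, and the claim is preserved. If $r'=n+1$, it continues with $(k',1)$ in the twin, where the required bound is weaker.

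The path ends with $b_r$ in a column of index $4N-1$. So it arrives no earlier than
\[ \lambda^{j_0+4N+r}>\Lambda\xi\ge\Lambda(\theta+1). \]
Hence the column routes are quickest paths at all times.

For a starter, the column gives arrival time $S(\theta+\lambda^{c+1})$, and the direct arc gives $\theta+\lambda^{c+2N}$. By Lemma~\ref{lem:column}(i), these are equal while $\theta+\lambda^{c+1}\in J_c$. Afterwards the direct arc is at least as quick, since $S'\ge1$. So we have an equilibrium. Its journey times are unbounded, so it is unstable.

Finally, the main commodities have total rate $16N$, and by time $\xi$ they have delivered a mass of at most $16N\xi/\Lambda$. The starters have total rate $16N^2/\Lambda$. So the delivered fraction is at most $(N+1)/\Lambda\le\epsilon$.
\end{proof}

\section{Implications for approximate equilibria and packet models}\label{sec:applications}

\subsection{Approximate equilibria}

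\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Part (i) follows from Corollary~\ref{cor:dichotomy}. For (ii) it is enough to compare queues. Indeed, suppose the queues differ from those of an exact flow by at most $\epsilon'$ at all times. By \eqref{eq:lip} for the exact flow, a difference of $w$ in the entry times of an arc becomes at most $\kappa w+\epsilon'$ at its exit. So the labels differ by $O(\epsilon')$.

Let $Q^*=\{q^*\}$ and suppose that the claim fails. Then there are $\epsilon'>0$ and stable relaxed $\delta_k$-equilibria with $\delta_k\to0$, such that no $q^k$ stays within $\epsilon'$ of the queues of any stable equilibrium. By (i), the $q^k$ are uniformly bounded. By Lemma~\ref{lem:compact}, we may assume that they converge locally uniformly to the queues $\hat q$ of an equilibrium, which is then stable. Choose times $\xi_k\ge0$ with $\norm{q^k(\xi_k)-\hat q(\xi_k)}>\epsilon'$. Necessarily $\xi_k\to\infty$, and so $\hat q(\xi_k)\to q^*$ by Theorem~\ref{thm:main}.

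Now shift time in the $k$-th term so that $\xi_k$ becomes $0$. By Lemma~\ref{lem:compact}, a subsequence converges to a bounded equilibrium with start time $-\infty$. By Theorem~\ref{thm:rigid}(i), its queues are identically $q^*$. So $q^k(\xi_k)\to q^*$ along this subsequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
Take $u_1=u_2=1$, and two arcs $b_1=v_1w_1$ and $b_2=v_2w_2$ with capacity $1$ and transit time $1$. For $i,j\in\{1,2\}$, add arcs $s_iv_j$, $w_jt_i$ and $s_it_i$ of capacity $2$. Their transit times are $1$, $2$ and $5$ respectively, except that $s_1v_1$ has transit time $2$ and $w_1t_1$ has transit time $1$. So all paths through $b_1$ or $b_2$ have length $4$, and $\OPT=\Phi(0)=8$. The arcs $s_it_i$ make the instance strictly feasible.

Only $b_1$ and $b_2$ can have queues. In an equilibrium no flow enters them while their delay exceeds $1$, so every equilibrium is stable. By Theorem~\ref{thm:rigid}(ii) it has $D[0,\infty)=0$, that is, $q\equiv0$.

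We may assume that $\epsilon\le1$. Let $x(\theta)\coloneqq\max\{0,1-\epsilon\theta\}$ for $\theta\ge0$, and $x(\theta)\coloneqq0$ for $\theta<0$. Commodity $1$ sends rate $x(\theta)$ through $b_1$ and the rest through $b_2$. Commodity $2$ sends rate $\frac12(x(\theta)+x(\theta-1))$ through $b_2$ and the rest through $b_1$. For $\theta\ge0$, the inflow rate of each of $b_1$ and $b_2$ at time $\theta+1$ is then
\[ 1+\tfrac12\bigl(x(\theta-1)-x(\theta)\bigr). \]
This is at most $1$ for $\theta<1$, and lies in $[1,1+\epsilon/2]$ afterwards. So the two queues are equal, grow at rate at most $\epsilon/2$, and tend to $\frac12\int_0^1x=\frac12-\frac\epsilon4\ge\frac14$. For each commodity, the paths through $b_1$ and $b_2$ differ in travel time by at most $\epsilon/2$, and both are quicker than $s_it_i$. So this is an $\epsilon$-equilibrium.
\end{proof}

\subsection{Packet models}\label{sec:packets}

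The model follows~\cite{OSV26}, where it is adapted from~\cite{HMRT11}. Packets have size $\beta$. Commodity $i$ releases one at each time $0,\beta/u_i,2\beta/u_i,\dots$, and each of them chooses a path in $\cP_i$. An arc $e$ processes one packet at a time, in order of entry, with ties broken by a fixed rule. Processing takes time $\beta/\nu_e$, and the packet reaches the head of the arc $\tau_e$ later.

Let $q_e(\xi)$ be the processing time that remains at time $\xi$ for the packets that have entered $e$ by then. Let $F_{P,j}(\xi)$ be $\beta$ times the number of packets on $P$ that have been released and have completed $j$ arcs by time $\xi$. This is a $\beta$-flow. Indeed, (F1) and the capacity bound in (F2) hold up to one packet. The packets that enter $e$ by time $a$ are exactly those that leave it by $T_e(a)$. And (F3) holds because an arc never idles while a packet is waiting.

What needs proof is (F4), since a packet that changes its path also changes the queues. For this we use that packet routings with prescribed paths converge to flows over time. A result of this kind was proved in~\cite{SVZ21}; the version we need follows from Lemma~\ref{lem:compact}.

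\begin{proof}[Proof of Theorem~\ref{thm:packets}]
Let $\delta$ be given by Theorem~\ref{thm:approx}(ii). It suffices to show that for small $\beta_0$, every routing as in the theorem is a relaxed $\delta$-equilibrium. Suppose not. Then there is a sequence of such routings with $\beta_0\to0$, where the $k$-th has a packet that is released at some time $\theta_k$ on a path $P$, with
\[ A^k_P(\theta_k)>A^k_{P'}(\theta_k)+\delta \]
for another path $P'$ of its commodity. Passing to a subsequence, we may assume that $P$ and $P'$ are fixed. Shift time so that $\theta_k$ becomes $0$.

Form a second sequence by moving this packet to $P'$. The two $k$-th routings agree before time $0$, and their cumulative path inflows differ by at most one packet. Lemma~\ref{lem:compact} applies to both sequences. Along a common subsequence, the two limits agree on $(-\infty,0]$ and have the same path inflows. By uniqueness of network loading they are the same flow, and in this flow $A_P(0)\ge A_{P'}(0)+\delta$.

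A packet of size $\beta$ that enters $e$ at time $\xi$ leaves it between $T_e(\xi-\beta)$ and $T_e(\xi)$. So the arrival time of our packet tends to $A_P(0)$ in the first sequence, and to $A_{P'}(0)$ in the second. For large $k$ it gains more than $\delta/2$ by switching, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

With several commodities and spare capacity, the static equilibria describe the long-term behavior of exactly those Nash flows over time whose queues do not grow linearly. Such a Nash flow always exists, but the equilibrium condition alone does not select it.

Several questions remain open. If $Q^*$ has more than one point, we prove convergence to this set, and we do not know whether a stable exact equilibrium always converges to a single point of it. If the instance is feasible but not strictly feasible, we obtain an equilibrium with queues of size $o(\sqrt\theta)$, and we do not know whether a stable one exists. Our constants come from compactness arguments and are not explicit, and Theorem~\ref{thm:packets} assumes a queue bound that is independent of the packet size. Finally, our unstable example uses directed cycles and many commodities. It would be interesting to know which networks have only stable equilibria.

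\appendix

\section{Omitted proofs}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
By (F1), (F2) and \eqref{eq:lip}, each function $g$ among the $q_e^k$ and $F^k_{P,j}$ satisfies $|g(b)-g(a)|\le C(|b-a|+\delta_k)$, with $C$ independent of $k$. The values at $0$ are bounded, since (F2) gives
\[ |F^k_{P,j}(0)-F^k_{P,j-1}(0)|\le\nu_{e_j}\bigl(q^k_{e_j}(0)+\tau^k_{e_j}\bigr)+\delta_k. \]
Choose a subsequence along which the start times converge and all these functions converge at every rational point. By the first estimate, the convergence is locally uniform and the limits are Lipschitz. So compositions of these functions, and the suprema in (F3), converge as well. Hence all requirements of Definition~\ref{def:flow} pass to the limit, with $\delta=0$.

For the last claim, suppose that $A_P>\ell_i$ on $[a,b]$ in the limit. By continuity the difference is bounded away from zero there. So for large $k$ we have $A_P^k>\ell_i^k+\delta_k$ on $[a,b]$, and $b\le\Theta_k$. Thus $F^k_{P,0}(a,b]=0$, and the same holds in the limit.
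\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hybrid}]
Let $\mathcal H$ be the set of nonnegative $h\in L^2([0,\Theta])^{\cP}$ with $\sum_{P\in\cP_i}h_P=u_i$ almost everywhere, for all $i$. It is nonempty and convex, and it is compact and metrizable in the weak topology. Extend each $h\in\mathcal H$ by $y$ after time $\Theta$, and let $A_P^h$ be the arrival times in the resulting flow.

If $h^k\to h$ weakly, then the cumulative path inflows converge. By Lemma~\ref{lem:compact} and uniqueness of network loading, $A_P^{h^k}\to A_P^h$ uniformly on $[0,\Theta]$. So
\[ \Gamma(h,\tilde h)\coloneqq\sum_P\int_0^\Theta\tilde h_PA_P^h \]
is continuous on $\mathcal H\times\mathcal H$, and it is linear in $\tilde h$. The correspondence $h\mapsto\arg\min_{\tilde h\in\mathcal H}\Gamma(h,\tilde h)$ therefore has nonempty convex values and a closed graph. By Glicksberg's theorem~\cite{Gli52}, every such correspondence on a nonempty compact convex subset of a locally convex Hausdorff space has a fixed point.

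The minimum of $\Gamma(h,\cdot)$ is $\sum_iu_i\int_0^\Theta\ell_i$, where $\ell$ denotes the labels of the flow defined by $h$. So at a fixed point, $h_P=0$ almost everywhere on $\{\theta\in[0,\Theta]:A_P^h(\theta)>\ell_i(\theta)\}$, for all $i$ and $P\in\cP_i$. This is (F4) for $b\le\Theta$.
\end{proof}

\end{document}
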